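# Finite-Size Corrections to the Backbone Exponent of Two-Dimensional Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The backbone exponent and its $k$-path generalizations can be estimated from a transfer matrix on a cylinder of circumference $L$, with the paths either forbidden or allowed to touch. We prove, for every $k\ge2$, that the two estimates differ by an amount bounded above and below by multiples of $L^2P_6(L)$, where $P_6$ is a six-arm probability. For site percolation on the triangular lattice this is of order $L^{-11/12}$. For bond percolation on the square lattice it decays as a power, and equals $L^{-11/12+o(1)}$ given the recently announced convergence of that model to CLE$_6$. Tangent "blobs" thus leave the exponents unchanged, but produce a non-analytic correction whose exponent had so far only been conjectured.

## 1. Introduction

Many geometrical exponents of critical planar percolation are defined by the probability that several disjoint paths cross an annulus. For $k\ge2$ paths, some open and some closed, the exponent is $x_k=\frac1{12}(k^2-1)$ [1]. On the triangular lattice this is a theorem of Smirnov and Werner [2].

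The exponents $\tilde x_k$ for $k$ open paths have been much harder to obtain. The case $k=2$ gives the dimension $D_{\rm b}=2-\tilde x_2$ of the backbone, the current-carrying part of a cluster. After Monte Carlo work by Grassberger [3], Jacobsen and Zinn-Justin [4] found $\tilde x_2=0.3569\pm0.0006$ from a transfer matrix, and then treated higher $k$ [5]. On the triangular lattice, Beffara and Nolin [6] proved that the $\tilde x_k$ exist. Nolin, Qian, Sun and Zhuang [7] identified $\tilde x_2=0.3566668\ldots$ as the root in $(\frac14,\frac23)$ of
$$\frac{\sqrt{36x+3}}4+\sin\frac{2\pi\sqrt{12x+1}}3=0 .$$
Sun, Xu and Zhuang [8] computed the full continuum two-path probability, and Cai [9] has recently characterized $\tilde x_k$ for $k\ge3$.

With the limiting values known, the next question is how a lattice model approaches them. Two observations were made in [4]. The precision was limited by strong corrections, suspected to be non-analytic. Also, the limit appeared not to change when the paths were allowed to touch at vertices, which adds tangent blobs to the backbone. Fang, Ke, Zhong and Deng [10] later conjectured from simulations that the leading correction to backbone quantities has the exponent $-(4-g)(g+12)/8g$, where $g$ is the Coulomb gas coupling. For percolation $g=\frac83$, and this is $-\frac{11}{12}$. We know of no earlier proof that such a correction occurs.

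Here we prove that it does, and that the tangent blobs produce it. We treat critical bond percolation on the square lattice and critical site percolation on the triangular lattice. Mark each vertex independently with probability $s$, and ask for $k$ open paths along a cylinder of circumference $L$ that share no edge and no unmarked vertex. The probability that they extend over $T$ rows decays as $\Lambda_k(L,s)^T$. The estimate of the exponent prescribed by conformal invariance [11] is
$$\tilde x_k(L,s)=-\frac{L}{2\pi h}\log\Lambda_k(L,s), \tag{1.1}$$
where the row spacing $h$ is $1$ on the square lattice and $\sqrt3/2$ on the triangular one. For $k=2$ on the square lattice, $s=0$ and $s=1$ are the first two transfer matrices of [4].

Let $P_6(L)$ be the probability of six disjoint arms to distance $L$, in the cyclic order open, open, closed, open, open, closed. We write $\asymp$ for equality up to bounded positive factors.

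**Theorem 1.** *Fix $k\ge2$. On both lattices, uniformly in large $L$ and in $0\le s<s'\le1$,*
$$\tilde x_k(L,s)-\tilde x_k(L,s')\asymp(s'-s)\,L^2P_6(L). \tag{1.2}$$
*On the triangular lattice $L^2P_6(L)\asymp L^{-11/12}$. On the square lattice $L^2P_6(L)=O(L^{-a})$ for some $a>0$.*

In the appendix we deduce $L^2P_6(L)=L^{-11/12+o(1)}$ on the square lattice from the loop convergence theorem announced in [12]. Nothing else depends on that preprint.

The same holds in the plane. Let $Y_k(r,R;s)$ be the probability of $k$ such paths across an annulus of radii $r$ and $R$, when only the vertices between radii $8r$ and $R/8$ are eligible for marking.

**Theorem 2.** *Fix $k\ge2$. On both lattices, uniformly in large $r$, in $R\ge2^{10}r$ and in $s<s'$,*
$$\log\frac{Y_k(r,R;s')}{Y_k(r,R;s)}\asymp(s'-s)\,r^2P_6(r). \tag{1.3}$$
*Moreover, the probabilities of $k$ edge-disjoint and of $k$ vertex-disjoint crossings have a bounded ratio.*

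These results have three consequences. First, the stability observed in [4] holds for all $k$: touching alters no exponent, and alters the planar probabilities only by bounded factors. Second, for any number $x$ and any $s<s'$,
$$\max\big(|\tilde x_k(L,s)-x|,\ |\tilde x_k(L,s')-x|\big)\ge c\,(s'-s)\,L^2P_6(L). \tag{1.4}$$
So on the triangular lattice at most one value of $s$ gives estimates that converge faster than $L^{-11/12}$. The same restriction applies to the approach of $Y_2$ to the formula of [8]. Third, the conjectured exponent is identified as $\frac{11}{12}=x_6-2$, independently of $k$.

We determine only the part of the correction that depends on the rule. We do not exclude a slower correction common to all $s$, so this is not the whole conjecture of [10] for percolation. Nor do we reprove the relation of [11] between (1.1) and the planar exponent; (1.4) holds whatever the limit is.

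Several tools are borrowed. Differentiating in an enhancement parameter follows Aizenman and Grimmett [13], gluing open paths with circuits follows [6], and summing over the scales of defects follows Nolin [14]. The main new step is to control arms that may touch each other arbitrarily often.

Section 2 rewrites the problem in terms of cuts and lists the known estimates we use. Section 3 studies the neighbourhood of a contact point. Section 4 proves the two theorems, and Section 5 compares them with published eigenvalues.

## 2. Path-crossing probabilities

### 2.1. Paths and cuts

Both lattices have vertex set $\mathbb Z^2$, the triangular one having extra edges from $(x,t)$ to $(x+1,t-1)$. Let $\omega$ be the open subgraph. In the site model it consists of the open sites and all edges between them.

A *region* is a slab $S(t,t')=(\mathbb Z/L\mathbb Z)\times[t,t']$ or an annulus $A_u(r,R)=\{w:r\le|w-u|\le R\}$. Here $|\cdot|$ is the sup norm, and we omit $u$ when it is the origin. A *crossing* is a self-avoiding path of $\omega$ in the region joining its two boundaries. A *cluster* is a component of $\omega$ restricted to the region.

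A *cut* is a set of edges and unmarked vertices that meets every crossing. Let $\kappa$ be the least size of a cut. By Menger's theorem, $\kappa$ is also the largest number of crossings sharing no edge and no unmarked vertex. We call such a family *admissible*. For a union $H$ of clusters, $\kappa_H$ is defined using only the crossings in $H$.

The event $\kappa\ge k$ is increasing in $\omega$ and in the marks. It is inherited by sub-slabs and by concentric sub-annuli. Constants $c,C>0$ may depend on $k$, but not on $s$ or on any length.

### 2.2. Arm estimates

For $j=2,3$, let $\mathcal E_j$ be the event that an annulus has two families of $j$ crossings, each family edge-disjoint, such that no open path in the annulus joins one family to the other. Let $\mathcal V_j$ be the same event with vertex-disjoint families. Their probabilities are $e_j(r,R)$ and $v_j(r,R)$. By planar duality $\mathcal V_2$ is the six-arm event of the introduction, and we write $P_6=v_2$. Let $P_4$ be the probability of four alternating arms.

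All inner radii are at least $r_0$, a large fixed power of $2$, and $P_j(R)=P_j(r_0,R)$. Events in an annulus with $R\le r$ are regarded as certain. We use the following known facts. The first three hold on both lattices.

**(a)** A large region of bounded aspect ratio contains, with probability at least $c$, $k$ vertex-disjoint crossings. The same holds for $k$ vertex-disjoint open circuits separating its boundaries. The probability of one arm of either colour is at most $C(r/R)^a$ for some $a>0$. The expected number of crossing clusters in $A(r,R)$ is bounded for $R\ge2r$. These follow from the Russo–Seymour–Welsh (RSW), Harris and BK inequalities.

**(b)** At the cost of a bounded factor, four or six arms can be made to land, well separated, on prescribed boundary arcs, and can then be extended along disjoint corridors of comparable size [14–16]. In particular, for $j=4,6$,
$$P_j(r,\rho)P_j(\rho,R)\asymp P_j(r,R),\qquad P_j(r,2r)\ge c. \tag{2.1}$$

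**(c)** The five-arm probability is of order $(r/R)^2$ [14,17]. With Reimer's inequality [18] this gives, for some $a>0$ (see also [19]),
$$P_6(r,R)\le C(r/R)^{2+a},\qquad P_4(r,R)\ge c(r/R)^{2-a}. \tag{2.2}$$
Reimer's inequality also gives
$$v_3(r,R)\le C(r/R)^aP_6(r,R). \tag{2.3}$$

**(d)** On the triangular lattice all polychromatic six-arm probabilities are comparable [1,14]. They equal $R^{-35/12+o(1)}$ [2], and are in fact of order $R^{-35/12}$ [20].

The last two assertions of Theorem 1 are (d) and (2.2).

### 2.3. Gluing

Suppose two slabs, or two concentric annuli, overlap and both have $\kappa\ge k$. Suppose the overlap contains $k$ vertex-disjoint open circuits separating its boundaries. Then the union has $\kappa\ge k$. Indeed, a set of fewer than $k$ edges and unmarked vertices misses a crossing of each region and one of the circuits, and that circuit meets both crossings.

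Let $Z(T)$ be the probability that $\kappa\ge k$ in $S(0,T)$. For $T,T'\ge L$,
$$cZ(T)Z(T')\le Z(T+T'+1)\le Z(T)Z(T').$$
The upper bound is independence. For the lower bound, ask for $k$ vertex-disjoint crossings of $S(T-L,T+1+L)$ and for $k$ circuits in each of its two halves, then use (a) and Harris' inequality. Hence $\Lambda=\lim Z(T)^{1/T}$ exists. Since also $Z(2L)\ge c$,
$$\Lambda^L\asymp1,\qquad Z(T)\asymp\Lambda^T\quad(T\ge L), \tag{2.4}$$
uniformly in $s$ and in large $L$.

## 3. Contact points

### 3.1. Arms around a pivotal vertex

Let $H$ be a union of clusters of a region $D$. A vertex $u$ is *$j$-pivotal* if $\kappa_H\ge j$ when $u$ is marked and $\kappa_H<j$ when it is not. In that case there is a cut $K$ with $|K|\le j-1$, and it must contain $u$. An edge is said to meet an annulus if one of its endpoints lies there.

**Lemma 1.** *Let $u$ and $K$ be as above. Suppose that the box of radius $R$ about $u$ lies in $D$ and avoids its boundaries, and that $K$ does not meet $A_u(r,R)$. Then $\mathcal E_2$ holds in this annulus. If the annulus surrounds a second element of $K$, then $\mathcal E_3$ holds. If the annulus has no marked vertex, then $\mathcal V_2$ holds.*

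*Proof.* Mark $u$ and take an admissible family of $j$ crossings. Let $m\ge1$ be the number of elements of $K$ surrounded by the annulus. Each of the at most $j-1-m$ other elements is used by at most one crossing. So at least $m+1$ crossings meet $K$ only inside the annulus.

Their parts before the first visit to $K$ contain $m+1$ admissible crossings of the annulus. So do their parts after the last visit. An open path in the annulus joining these two families would yield a crossing of $D$ in $H$ avoiding $K$, which is impossible. ∎

In the rest of this section radii are powers of $2$. Divide $A_u(r_0,R)$, with $R=2^n$, into the *shells* $A_u(2^i,2^{i+1})$. If at most $N$ shells are declared bad, the others form at most $N+1$ maximal *runs*. These are vertex-disjoint annuli, so events in different runs are independent. By (2.1),
$$\prod_{\rm runs}P_6({\rm run})\le C_N\,P_6(R). \tag{3.1}$$

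Let $\mathcal L_j(u,R)$ be the event that at most $2(j-2)$ shells can be declared bad so that $\mathcal E_2$ holds in every run and $\mathcal E_3$ holds in every run beyond the first bad shell. It depends only on $\omega$ within distance $R$ of $u$. Each element of $K$ meets at most two shells, so by Lemma 1 a $j$-pivotal vertex satisfies $\mathcal L_j(u,R)$ whenever its box avoids the boundaries of $D$. Our aim is the following bound.

**Proposition 2.** $\ \mathbb P(\mathcal L_k(u,R))\le CP_6(R)$.

The difficulty is that the arms in $\mathcal E_j$ may touch any number of times. In the site model this prevents a direct use of Reimer's inequality.

### 3.2. Pinch points are rare

A *cut vertex* or *cut edge* of a crossing cluster of an annulus $D$ is one that lies on all crossings in that cluster. A *pinch point* is a cut vertex of a cluster that has no cut edge. We need two remarks.

(i) *If $\mathcal E_2$ holds in $D$, and a concentric sub-annulus $D'$ has no pinch point, then $\mathcal V_2$ holds in $D'$.* Consider one of the two families. If its crossings lie in different clusters, they are vertex-disjoint. Otherwise their cluster $H$ has no cut edge and no cut vertex in $D'$. Marking exactly the vertices outside $D'$ then gives $\kappa_H\ge2$, hence two vertex-disjoint crossings of $D'$ in $H$.

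(ii) *Around a pinch point $u$, $\mathcal E_2$ holds in every annulus whose box lies in $D$ off its boundaries. If the annulus contains no pinch point, $\mathcal V_2$ holds.* This is Lemma 1 with $K=\{u\}$. For the first claim mark all vertices, and for the second mark those outside the annulus.

Fix $M\ge8$, and take $D=A(r,Mr)$ and $D'=A(2r,Mr/2)$. Let $N$ be the number of pinch points of $D$ not on its boundaries. We claim that
$$\mathbb E[N]\le C. \tag{3.2}$$

Let $u$ be such a point, in the cluster $H$. Call a vertex *upstream* if it is joined to the inner boundary in $H\setminus\{u\}$, and *downstream* if it is so joined to the outer boundary. The two sets are disjoint and no open edge joins them. Since $H$ has two edge-disjoint crossings, $u$ has at least two open edges to each set. It then has exactly two to each. On the square lattice this is because the degree is four. On the triangular lattice the neighbours form a hexagon, on which two further sites are needed to keep the sets apart.

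We now modify $\omega$. On the square lattice, close one of the two downstream edges at $u$. On the triangular lattice, take a shortest path in $H\setminus\{u\}$ from the pair of downstream neighbours to the outer boundary. It contains only one of them, and we close the other.

In the new configuration $\omega'$, the vertex $u$ still belongs to a crossing cluster $H'$, and its remaining downstream edge is a cut edge of $H'$. This is the first cut edge, because the two edge-disjoint paths from the inner boundary to $u$ are untouched. Thus $(\omega',H')$ determines $u$, and leaves at most six choices for $\omega$. Since $\omega$ and $\omega'$ are equally likely, $\mathbb E[N]$ is at most six times the expected number of crossing clusters. This proves (3.2).

Suppose next that $N\le N_0$ and that $u\in D'$ is a pinch point. Among the shells about $u$ up to radius $r/2$, at most $2N_0$ contain a pinch point. By (ii), $\mathcal V_2$ holds in the remaining runs. Summing (3.1) over $u$ and over the bad shells, and using (3.2) for $N>N_0$, we get
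$$\mathbb P(D'\text{ has a pinch point})\le\frac C{N_0}+C_{N_0}(Mr)^2(\log r)^{2N_0}P_6(r/2).$$
By (2.2), this tends to zero when $r\to\infty$ and then $N_0\to\infty$. Remark (i) now gives
$$e_2(r,Mr)\le P_6(2r,Mr/2)+o(1)\qquad(r\to\infty).$$

Put $b=a/2$. By (2.2) we can fix $M$ so that the right side is at most $(2M)^{-2-b}$ for all large $r$. Multiplying over the disjoint annuli $A(\rho,M\rho)$ with $\rho=(2M)^ir$, we obtain
$$e_2(r,R)\le C(r/R)^{2+b}. \tag{3.3}$$

### 3.3. Two paths on each side

We improve (3.3) to
$$e_2(r_0,R)\le CP_6(R). \tag{3.4}$$
Suppose $\mathcal E_2$ holds in $D=A(r_0,2^n)$. If $A(4r_0,2^{n-2})$ contains no pinch point, then $\mathcal V_2$ holds there. Otherwise let $u$ be a pinch point of this sub-annulus with the largest norm, say $2^i\le|u|<2^{i+1}$. Three events then occur in disjoint regions:

- $\mathcal E_2$ in $A(r_0,2^{i-1})$, by restriction;
- $\mathcal E_2$ in $A_u(r_0,2^{i-2})$, by (ii);
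- $\mathcal V_2$ in $A(2^{i+2},2^{n-2})$, by (i).

There are at most $C4^i$ choices of $u$, and the second event has probability at most $C2^{-(2+b)i}$ by (3.3). Put $g_n=e_2(r_0,2^n)/P_6(2^n)$. Using (2.1), we find
$$g_n\le C+C\sum_{i\le n-2}2^{-bi}g_{i-1}.$$
The discrete Gronwall inequality gives $g_n\le C\prod_{i\ge0}(1+C2^{-bi})<\infty$, which is (3.4).

### 3.4. Three paths on each side

We next show that
$$e_3(r,R)\le C(r/R)^bP_6(r,R). \tag{3.5}$$
Take $D=A(r,Mr)$ and $D'=A(2r,Mr/2)$ again. Suppose $\mathcal E_3$ holds in $D$ but $\mathcal V_3$ fails in $D'$. For one of the two families, the union $H$ of its clusters has $\kappa_H\ge3$ when all vertices are marked, and $\kappa_H<3$ once those of $D'$ are unmarked. Removing these marks one at a time, we find a $3$-pivotal vertex $u\in D'$.

Hence $\mathcal L_3(u,r/2)$ occurs. Applying (3.3) in each run bounds its probability by $C(\log r)^2r^{-2-b}$, and the sum over $u$ tends to zero. With (2.3) and (2.1), this gives
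$$e_3(r,Mr)\le v_3(2r,Mr/2)+o(1)\le CM^{-a}P_6(r,2Mr)$$
for large $r$. The $o(1)$ is absorbed because $P_6(r,2Mr)$ is bounded below at fixed $M$. The constant $C$ does not depend on $M$.

Multiply over the annuli $A(\rho,M\rho)$ with $\rho=(2M)^ir$. Each use of (2.1) costs another constant independent of $M$, so a large enough $M$ gives (3.5).

*Proof of Proposition 2.* The case without bad shells is (3.4). Otherwise let $i$ be the index of the first bad shell, and recall $R=2^n$. There are at most $(n-i)^{2k}$ choices for the other bad shells. By (3.4), (3.5) and (3.1), each choice contributes at most $C2^{-b(n-i)}P_6(R)$. The sum over $i$ is at most $CP_6(R)$. ∎

## 4. Variation of the eigenvalue

Russo's formula, applied to the marks in $S(0,T)$, reads
$$\partial_sZ(T)=\sum_u\mathbb P(u\text{ is }k\text{-pivotal}). \tag{4.1}$$
We show that for $u$ at a height $t\in[4L,T-4L]$,
$$\mathbb P(u\text{ is }k\text{-pivotal})\asymp P_6(L)\,\Lambda^T. \tag{4.2}$$

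### 4.1. Upper bound

Let $R$ be the largest power of $2$ not exceeding $L/4$. If $u$ is pivotal, then $\mathcal L_k(u,R)$ occurs, and $\kappa\ge k$ in both $S(0,t-L)$ and $S(t+L,T)$. These three events are independent. Proposition 2 and (2.4) give the upper bound in (4.2).

### 4.2. Lower bound

Put $n=\lfloor L/10k\rfloor$. Place $k-1$ disjoint boxes $Q_0,\dots,Q_{k-2}$ of radius $2n$ evenly around the cylinder at height $t$, with $Q_0$ centred at $u$. For $1\le i\le k-2$, choose a vertical edge $f_i$ within distance $n/2$ of the centre of $Q_i$. Let $\mathcal G(\mathbf f)$ be the intersection of two events:

1. The set $\{u,f_1,\dots,f_{k-2}\}$ meets every crossing of the middle slab $S(t-L+1,t+L-1)$.
2. The slab $S(t-2L,t+2L)$ has $k$ edge-disjoint crossings, which are vertex-disjoint except that two of them pass through $u$.

To realize this event, ask for six separated arms around $u$: two open arms going up, two going down, and a closed arm to each side. Around each $f_i$, ask for open arms going up and down and a closed arm to each side. Prescribing the configuration within distance $r_0$ joins these arms to $u$ and to the $f_i$ at bounded cost.

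Extend the open arms along disjoint vertical corridors, and join the closed arms of neighbouring boxes along horizontal corridors. The closed arms then form a curve around the cylinder that meets $\omega$ only at $u$ and at the $f_i$. By (b),
$$\mathbb P(\mathcal G(\mathbf f))\ge c\,P_6(L)P_4(L)^{k-2}.$$

Conversely, on $\mathcal G(\mathbf f)$ each of the $k-2$ crossings avoiding $u$ uses exactly one $f_i$, and the other two use none. The argument of Lemma 1 gives $\mathcal V_2$ in $A_u(r_0,n)$, and four alternating arms from each $f_i$ to distance $n$.

By (2.1) and (2.2), two edges at distance $d\le n$ both have four such arms with probability at most
$$CP_4(d)^2P_4(d,n)\le CP_4(n)^2(n/d)^{2-a},$$
where $d$ is replaced by $r_0$ if it is smaller. The sum over all pairs of choices for $f_i$ is at most $C(n^2P_4(n))^2$.

Let $X$ count the $\mathbf f$ for which $\mathcal G(\mathbf f)$ occurs. Since the boxes are disjoint,
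$$\mathbb E[X]\ge cP_6(L)\big(L^2P_4(L)\big)^{k-2},\qquad \mathbb E[X^2]\le CP_6(L)\big(L^2P_4(L)\big)^{2k-4}.$$
By the Cauchy–Schwarz inequality,
$$\mathbb P(X>0)\ge cP_6(L). \tag{4.3}$$
For $k=2$ there are no edges $f_i$, and (4.3) is immediate.

Now require in addition that $\kappa\ge k$ in $S(0,t-L)$ and in $S(t+L,T)$. Require also $k$ vertex-disjoint circuits in each of $S(t-2L,t-L)$ and $S(t+L,t+2L)$. These events are increasing and independent of the middle slab. Given the middle slab, the event $X>0$ is increasing in the remaining variables. By Harris' inequality, (2.4) and (4.3), all of them occur together with probability at least $cP_6(L)\Lambda^T$.

On this intersection, gluing gives $\kappa\ge k$ in $S(0,T)$ when $u$ is marked. When $u$ is unmarked, condition 1 provides a cut of size $k-1$. So $u$ is pivotal, and (4.2) is proved.

### 4.3. The cylinder

There are $O(L^2)$ vertices within distance $4L$ of the two ends. If one of them is pivotal, then $\kappa\ge k$ in $S(5L,T-5L)$, which has probability at most $C\Lambda^T$. For large $T$, equations (4.1), (4.2) and (2.4) therefore give
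$$c\,(T-8L)\,LP_6(L)\le\partial_s\log Z(T)\le C\,TLP_6(L)+CL^2,$$
uniformly in $s$. Integrate from $s$ to $s'$, divide by $T$ and let $T\to\infty$. We obtain
$$\log\Lambda_k(L,s')-\log\Lambda_k(L,s)\asymp(s'-s)\,LP_6(L).$$
With (1.1), this proves Theorem 1. ∎

### 4.4. The annulus

Let $u$ have norm $\rho\in[8r,R/8]$. Write $Y_{\rm in}$ and $Y_{\rm out}$ for the probabilities that $\kappa\ge k$ in $A(r,\rho/2)$ and in $A(2\rho,R)$. Independence, together with gluing through $A(\rho/4,4\rho)$, shows that $Y_k\asymp Y_{\rm in}Y_{\rm out}$.

As in Section 4.1, $u$ is pivotal with probability at most $CP_6(\rho)Y_{\rm in}Y_{\rm out}$. By (2.1) and (2.2),
$$\partial_s\log Y_k\le C\sum_{|u|\ge8r}P_6(|u|)\le Cr^2P_6(r).$$

For the reverse bound, take $\rho\in[16r,32r]$ and $u$ in the middle half of the top side of the square of radius $\rho$. There are at least $cr^2$ such vertices. Apply Section 4.2 with the middle slab replaced by $\{\rho/2<|w|<2\rho\}$ and the larger slab by $A(\rho/4,4\rho)$. Place the boxes $Q_i$, with $n=\lfloor\rho/100k\rfloor$, along that top side, and lead the last closed corridor around the annulus. Each such $u$ is pivotal with probability at least $cP_6(r)Y_{\rm in}Y_{\rm out}$. Integrating in $s$ proves (1.3).

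Finally, suppose there are $k$ edge-disjoint crossings of $A(r,R)$. At $s=1$ this gives $\kappa\ge k$ in $A(8r,R/8)$. Gluing to vertex-disjoint crossings of $A(r,16r)$ and $A(R/16,R)$ bounds the probability by $CY_k(r,R;1)$. By (1.3) this is at most $CY_k(r,R;0)$, and $Y_k(r,R;0)$ is the vertex-disjoint probability. This completes the proof of Theorem 2. ∎

## 5. Comparison with numerical results

Table 2 of [4] lists the eigenvalues $\lambda_1=2^{2L}\Lambda_2(L,0)$ and $\lambda_2=2^{2L}\Lambda_2(L,1)$ on the square lattice. The left side of (1.2) is then $\Delta(L)=\frac L{2\pi}\log(\lambda_2/\lambda_1)$. The following values are arithmetic on that published table, and play no part in the proofs.

| $L$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $\Delta(L)$ | 0.0315 | 0.0297 | 0.0267 | 0.0239 | 0.0214 |
| $L^{11/12}\Delta(L)$ | 0.112 | 0.130 | 0.138 | 0.142 | 0.144 |

The last row levels off already at these widths. By (1.4) and the appendix, polynomial fits in $1/L$ cannot be asymptotically correct for both series.

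Three questions remain open here. One is an upper bound of order $L^{-11/12}$ on the error of a single series; by Theorem 1, such a bound on the triangular lattice for one value of $s$ would give it for all. Another is the convergence of $L^{11/12}\Delta(L)$. The third is the Potts version of the conjecture of [10], since we have used independence throughout.

## Appendix A. The six-arm exponent on the square lattice

We use the following input. As the mesh tends to zero, the full-plane interface loops of both models converge in law to the same limit, CLE$_6$. The topology matches macroscopic loops one to one, with matched loops uniformly close after reparametrization. For the triangular lattice, in its equilateral embedding, this is due to Camia and Newman [21]. For the square lattice it is the case $q=1$ of [12]. We deduce that $P_6$ has the same exponent in both models.

By (2.1), replacing our annuli by round ones changes $P_6$ only by bounded factors. For $j=0,\dots,3$, let $A_j$ be the round annulus of radii $2^jr$ and $2^{-j}Mr$. We fix a large $M$ and let $r\to\infty$. A *strand* of an annulus is an arc of a loop that joins its two boundaries and otherwise stays inside. Strands divide the annulus into sectors, which alternately contain open and closed crossings.

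Work in either model, and suppose $\mathcal V_2$ holds in $A_0$. Then $A_0$ has at least four strands. If $A_3$ has more than four, it has three closed crossing clusters, and hence a seventh arm disjoint from the six. By Reimer's inequality this has probability at most $CM^{-a}P_6(A_3)$, which is below $\frac14P_6(A_0)$ for large $M$.

Otherwise every $A_j$ has exactly four strands, and each of the two open sectors of $A_0$ contains two vertex-disjoint crossings. Suppose a segment of length at most $\varepsilon r$, within distance $\varepsilon r$ of $A_1$, traverses one of these sectors from side to side. It meets every crossing of that sector. As in Lemma 1, $\mathcal V_2$ then holds around it between radii $C\varepsilon r$ and $r/2$. By (2.2) and a covering argument, such a segment exists with probability at most $C_M\varepsilon^a$. This is below $\frac14P_6(A_0)$ for small $\varepsilon$.

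Thus, with probability at least $\frac12P_6(A_0)$, both $A_1$ and $A_3$ have exactly four strands, and those of $A_1$ form two pairs at distance at least $\varepsilon r$ from each other.

For large $r$, couple the two models so that their macroscopic loops match to within $\varepsilon r/10$ in $A_0$, except on an event of probability at most $\frac14P_6(A_0)$. In the second model the four matched arcs cross $A_2$. There is no further strand of $A_2$, since it would give a fifth strand of $A_3$ in the first model. The two pairs remain at distance at least $\varepsilon r/2$.

Two opposite sectors of $A_2$ are therefore each bounded by two distant strands. An open and a closed path run along every strand, so we obtain $\mathcal V_2$ or its colour-reversed version. By self-duality these have comparable probabilities.

Exchanging the roles of the models, we conclude that their values of $P_6(r,Mr)$ agree for large $r$ up to a factor independent of $M$. By (2.1), their values of $\log P_6(R)$ differ by at most $C\log R/\log M+C_M$. Since $M$ is arbitrary, (d) gives $P_6(R)=R^{-35/12+o(1)}$ on the square lattice. ∎
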